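\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\begin{document}

\begin{center}
{\Large \bf Power Law in Hadron Production with Flow and Decays}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{abstract}
\noindent
The statistical power--law model describes the yields and transverse mass
spectra of neutral mesons by one function, $C\cdot m_{(T)}^{-P}$. It neglects
transverse flow and resonance decays. We include both exactly. For any local
energy distribution and any motion of the fireballs, the primary spectrum is
an angular average of a function fixed by the yields. The Legendre moments of
the final spectrum factorise into flow, emission and decay factors. These
relations determine all cases in which the primary spectra are a common pure
power, $m_T^{-P'}$. The local distribution has to be a power law with exponent
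$P\ge P'$. For each such pair there is exactly one distribution of transverse
flow, and the spectra are normalised as $m^{P'-P}$. The original scaling is
the case $P'=P$, which requires the flow to vanish. Published fits to LHC
quarkonium data correspond to $P-P'=0.94\pm0.14$.
\end{abstract}

\vspace{0.5cm}

Statistical models picture hadronizing matter as a set of fireballs, each of
which emits all species with the same distribution $f(E^*)$ of the rest frame
energy \cite{Ha:65}. The Boltzmann distribution works well for masses and
transverse momenta up to about 2~GeV \cite{Be:97,Be:02}. Ga\'zdzicki and
Gorenstein \cite{GG} extended the approach to larger values by choosing
\begin{equation}
f(E^*)~\propto~(E^*)^{-P}~,\qquad P>3~. \tag{P.1}\label{P1}
\end{equation}
For fireballs moving along the beam, and without decays, they obtained the
spectrum in $m_T=\sqrt{m^2+p_T^2}$ and the multiplicity $N(m)$ of a meson
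with degeneracy $g$:
\begin{align}
\rho(m_T)~&\equiv~\frac{dN}{g\,m_T^2\,dm_T}~=~C\,m_T^{-P}~,
\tag{P.2}\label{P2}\\
\rho(m)~&\equiv~\frac{P-3}{g\,m^3}\,N(m)~=~C\,m^{-P}~.
\tag{P.3}\label{P3}
\end{align}
One exponent and one constant should thus describe all spectra and all
yields. At $\sqrt{s}\approx30$~GeV they found this to hold within a factor of
about 2 over ten orders of magnitude.

\vspace{0.3cm}

At higher energies one exponent is not enough. It was already noticed in
Ref.~\cite{GG} that the $\pi^0$ spectrum at 540~GeV lies above the quarkonium
spectra at 1800~GeV. At the LHC, Faccioli et al. found that the midrapidity
spectra of quarkonia have a common shape in $p_T/m$ for $p_T/m>2$
\cite{Fa:17a,Fa:18}. Their fit to the dominant, unpolarised component can be
written as \cite{Fa:17a,Fa:17b}
$$
\frac{dN}{dp_T}~\propto~p_T\,\big[\,p_T^2+(1.04\pm0.27)\,m^2\,\big]^{-(3.421\pm0.045)}~.
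$$
This is the shape (\ref{P2}) with exponent $7.84\pm0.09$. Equation (\ref{P2})
then fixes the ratio of $dN/dp_T$ for $\Upsilon(1S)$ and $J/\psi$ at equal
$p_T/m$ to be
$$
(m_\Upsilon/m_{J/\psi})^{-5.84}~\approx~1.5\cdot10^{-3}~.
$$
The value extracted for direct production at 7~TeV is almost three times
smaller \cite{Fa:18}:
$$
(9.389/2.984)^{-6.6\pm0.1}~\approx~5.2\cdot10^{-4}~.
$$

Before abandoning (\ref{P1}) one should restore the two effects left out of
(\ref{P2}). For the Boltzmann distribution, transverse flow leads to products
of Bessel functions \cite{Sc:93,Be:02}. For distributions with power--law
tails the integrals over rapidity and azimuth no longer separate. They have
been evaluated numerically \cite{Ta:09}, expanded around the Boltzmann limit
\cite{Bh:16}, or approximated by a collinear boost of $m_T$
\cite{Bi:09,Re:26}. Decays are included through numerically computed kernels
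\cite{Ma:19,Re:26}, and a general flow distribution through a discretised fit
\cite{Gu:21}.

\vspace{0.3cm}

In this letter we treat both effects exactly and find all power--law solutions
of the model. A fireball has four--velocity $u$ with transverse part $u_T$,
and we write $\gamma=\sqrt{1+u_T^2}$ and $\beta=u_T/\gamma$. The spectrum of
primary hadrons of mass $m>0$ is
\begin{equation}
E\,\frac{dN}{d^3p}~=~g\,V\,\big\langle\,(p\cdot u)\,f(p\cdot u)\,\big\rangle~.
\tag{F.1}\label{F1}
\end{equation}
Here $V$ is the total proper volume and $\langle\dots\rangle$ is an average
over an arbitrary probability distribution of $u$, common to all species. For
the moment $f\ge0$ is any function giving finite, nonzero yields. Chemical
factors can be absorbed in $g$. Spectra are integrated over azimuth and
rapidity; for a boost invariant system the same formulae hold per unit
rapidity.

By Lorentz invariance the yield of a fireball does not depend on its velocity.
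Evaluating it at rest gives
\begin{equation}
n(m)\equiv\frac{N(m)}{g}=\int_m^\infty\Phi(M)\,M\,dM~,\qquad
\Phi(M)=2\pi V\int_{-\infty}^{\infty} dy~h(M\cosh y)~,
\tag{F.2}\label{F2}
\end{equation}
where $h(E)=Ef(E)$. The function $\Phi(M)=-n'(M)/M$ is therefore determined by
the mass dependence of the yields. We claim that for any $f$ and any flow
\begin{equation}
\frac{dN}{g\,m_T\,dm_T}~=~\left\langle\,\int_0^{2\pi}\frac{d\phi}{2\pi}~
\Phi\big(\,|\gamma\,m_T-u_T\,p_T\,e^{i\phi}|\,\big)\right\rangle~.
\tag{F.3}\label{F3}
\end{equation}
To prove this, fix $u$ and put $a=\gamma m_T$ and $b=u_Tp_T$, so that
$a-b\ge m$. Up to the common factor $V$, the two sides of (\ref{F3}) are
$$
\int dy\,d\phi~h(a\cosh y-b\cos\phi)\qquad{\rm and}\qquad
\int dy\,d\phi~h\big(|a-be^{i\phi}|\cosh y\big)~.
$$
Each is the integral of $h(E)$ with respect to a positive measure on
$E\ge a-b$. For $h=e^{-\lambda E}$ the first equals
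$4\pi K_0(\lambda a)I_0(\lambda b)$. The second equals
$2\int d\phi\,K_0(\lambda|a-be^{i\phi}|)$, which has the same value by Graf's
addition theorem \cite{Wa},
$$
K_0\big(|a-be^{i\phi}|\big)=\sum_{l=-\infty}^{\infty}K_l(a)\,I_l(b)\,e^{il\phi}~,
\qquad 0\le b<a~.
$$
The two measures have equal Laplace transforms for all $\lambda>0$, so they
coincide. This proves (\ref{F3}) for every $h$. The collinear approximation
\cite{Bi:09,Re:26} keeps only the argument at $\phi=0$.

\vspace{0.3cm}

Now take the power law (\ref{P1}) and set $\sigma=(P-3)/2$. Then
$\Phi=CM^{-2\sigma-2}$, and the yields obey (\ref{P3}) for any flow. In
(\ref{F3}) we write
$$
|a-be^{i\phi}|^{-2\sigma-2}=a^{-2\sigma-2}
\Big(1-\frac ba\,e^{i\phi}\Big)^{-\sigma-1}
\Big(1-\frac ba\,e^{-i\phi}\Big)^{-\sigma-1}~,
$$
expand both binomials and average over $\phi$. With $w=p_T^2/m_T^2$ and
$(x)_j=\Gamma(x+j)/\Gamma(x)$ the result is
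\begin{equation}
\rho(m_T)=C\,m_T^{-P}\,Z(w)~,\qquad
Z(w)=\sum_{j=0}^{\infty}\left[\frac{(\sigma+1)_j}{j!}\right]^2\mu_j\,w^j~,
\tag{S.1}\label{S1}
\end{equation}
where the flow enters only through the numbers
$$
\mu_j=\big\langle\,(1-\beta^2)^{\sigma+1}\,\beta^{2j}\,\big\rangle~.
$$
The function $Z$ is the same for all species. Since (\ref{S1}) integrates to
(\ref{P3}), it satisfies
\begin{equation}
\sigma\int_0^1dw\,(1-w)^{\sigma-1}\,Z(w)=1~. \tag{S.2}\label{S2}
\end{equation}
Without transverse flow $Z=1$. Otherwise all $\mu_j$ are positive, and $Z$
increases strictly between the limits
\begin{equation}
Z(0)=\langle\gamma^{1-P}\rangle<1\qquad{\rm and}\qquad
Z(1)=\big\langle{\cal P}_\sigma(1+2u_T^2)\big\rangle>1~.
\tag{S.3}\label{S3}
\end{equation}
Here ${\cal P}_\nu(1+2x)={}_2F_1(-\nu,\nu+1;1;-x)$ is the Legendre function.
The value of $Z(1)$, which may be infinite, follows by monotone convergence
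and Pfaff's transformation,
$(1-\beta^2)^{\sigma+1}\,{}_2F_1(\sigma+1,\sigma+1;1;\beta^2)
={}_2F_1(-\sigma,\sigma+1;1;-u_T^2)$. It exceeds 1 because of (\ref{S2}).

Equation (\ref{S1}) can be inverted. {\it A power series $Z$ is produced by
some flow if and only if it obeys (\ref{S2}) and its coefficients satisfy}
\begin{equation}
\sum_{i=0}^{l}(-1)^i\binom{l}{i}\,\mu_{j+i}~\ge~0
\qquad\mbox{for all}~~j,l\ge0~. \tag{S.4}\label{S4}
\end{equation}
{\it The distribution of $\beta$ is then unique.} Indeed, Hausdorff's theorem
\cite{Wi} states that (\ref{S4}) holds exactly when
$\mu_j=\int t^j\,d\tau(t)$ for a positive measure $\tau$ on $[0,1]$, and that
$\tau$ is unique. This gives necessity and uniqueness. For sufficiency, note
that a point mass of $\tau$ at $t=1$ would give
$Z\ge{\rm const}\cdot(1-w)^{-\sigma-1}$, contradicting (\ref{S2}). We may
therefore distribute $t=\beta^2$ according to $(1-t)^{-\sigma-1}d\tau(t)$,
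which reproduces $Z$. A single fireball of any velocity contributes 1 to the
left side of (\ref{S2}), so this distribution has total weight 1.

We can now decide when the spectrum is a pure power with some exponent $P'$.
A finite yield requires $P'>3$. Put $\sigma'=(P'-3)/2$ and
$\delta=(P-P')/2$. Since $m_T^2/m^2=1/(1-w)$, condition (\ref{S2}) gives
$Z=(\sigma'/\sigma)(1-w)^{-\delta}$, that is
$$
\mu_j=\frac{\sigma'}{\sigma}\cdot\frac{(\delta)_j}{(\sigma+1)_j}\cdot
\frac{(1)_j}{(\sigma+1)_j}~.
$$
For $\delta<0$ we would have $\mu_1<0$, which is impossible. For $\delta=0$
there is no flow. For $\delta>0$ the last two factors are the moments of beta
distributions with parameters $(\delta,\sigma'+1)$ and $(1,\sigma)$. Their
product is the $j$-th moment of the product of two independent variables with
these distributions, and so (\ref{S4}) holds. Hence {\it for $3<P'\le P$, and
for no other $P'$, there is exactly one distribution of $\beta$ for which the
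primary spectra are pure powers:}
\begin{equation}
\rho(m)=C\,m^{-P}~,\qquad
\rho(m_T)=C~\frac{P'-3}{P-3}~m^{P'-P}~m_T^{-P'}~.
\tag{S.5}\label{S5}
\end{equation}
These relations are exact for all $m$ and all $p_T\ge0$.

The flow itself can be written down. The density of the product of the two
beta variables is proportional to
$t^{\delta-1}\int_t^1dx\,(1-x)^{\sigma-1}(x-t)^{\sigma'}x^{-\sigma}$. The
substitution $x=1-(1-t)x'$ turns this into Euler's integral. After division by
$(1-t)^{\sigma+1}$ we find, for $P'<P$,
\begin{equation}
\frac{dV}{d\beta^2}~\propto~\beta^{2\delta-2}\,(1-\beta^2)^{\sigma'-1}~
{}_2F_1(\sigma,\sigma;\sigma+\sigma'+1;1-\beta^2)~.
\tag{S.6}\label{S6}
\end{equation}
The fraction of fireballs with transverse Lorentz factor above $\gamma$ falls
asymptotically as $\gamma^{3-P'}$.

\vspace{0.3cm}

Resonance decays change the shapes of the spectra, but they act simply on the
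moments
\begin{equation}
{\cal M}_h(\nu)=\int dN_h~{\cal P}_\nu\!\left(1+\frac{2p_T^2}{m_h^2}\right)~,
\qquad\nu>-1~, \tag{D.1}\label{D1}
\end{equation}
of the species $h$. The moment with $\nu=0$ is the multiplicity. For
$-1<\nu<0$ one has $0<{\cal P}_\nu\le1$, so the moments always exist. For
$\nu>0$ we use them wherever they converge.

Let the four--velocity $v$ be distributed isotropically in the rest frame of
$u$, with fixed $u\cdot v=\cosh\chi$. Then the average over its direction is
\begin{equation}
\overline{{\cal P}_\nu(1+2v_T^2)}=\kappa_\nu(\chi)~{\cal P}_\nu(1+2u_T^2)~,
\qquad
\kappa_\nu(\chi)=\frac{\sinh k\chi}{k\,\sinh\chi}~,\qquad k=2\nu+1~.
\tag{D.2}\label{D2}
\end{equation}
This is an instance of the mean value property of eigenfunctions of the
Laplacian in Lobachevsky space \cite{He}. A direct proof is short. Let $e$ be
a transverse unit vector, and denote the components of $v$ and $u$ along $e$
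by $\sinh t$ and $\sinh t_0$. If $\theta$ is the emission angle relative to
$e$ in the rest frame of $u$, then
$$
\sinh t=\sinh t_0\cosh\chi+\cosh t_0\sinh\chi\cos\theta~.
$$
Thus $\sinh t$ is uniformly distributed between $\sinh(t_0-\chi)$ and
$\sinh(t_0+\chi)$. For the function $\psi(t)=\cosh kt/\cosh t$ it follows that
$$
\overline{\psi(t)}=\frac{1}{2\cosh t_0\sinh\chi}
\int_{t_0-\chi}^{t_0+\chi}dt\,\cosh kt=\kappa_\nu(\chi)\,\psi(t_0)~.
$$
It remains to average over the direction of $e$. We have
$\psi={}_2F_1(-\nu,\nu+1;\frac12;-v_T^2\cos^2\phi)$, and the mean of
$\cos^{2j}\phi$ is $(\frac12)_j/j!$. The mean of $\psi$ is therefore
${\cal P}_\nu(1+2v_T^2)$ for $v_T<1$, and by analyticity for all $v_T$. The
same holds for $u$, which proves (\ref{D2}).

We apply (\ref{D2}) twice: to the emission of a primary hadron $r$ by a
fireball, and to the decay of $r$. Primary resonances are taken to be
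unpolarised, so that their final products are isotropic in their rest frame.
For any $f$ and any flow this gives
\begin{equation}
{\cal M}_h(\nu)=F(\nu)\,\sum_r g_r\,n_\nu(m_r)\,D_{rh}(\nu)~,
\tag{D.3}\label{D3}
\end{equation}
with
$$
F(\nu)=\big\langle{\cal P}_\nu(1+2u_T^2)\big\rangle~,\qquad
n_\nu(m)=\frac{4\pi Vm^3}{k}\int_0^\infty d\chi\,
\sinh\chi\,\cosh\chi\,f(m\cosh\chi)\,\sinh k\chi~.
$$
The decay factor $D_{rh}(\nu)$ is the sum of $\kappa_\nu(\chi)$ over the
hadrons $h$ in the cascade of $r$ at rest, averaged over cascades, with
$\cosh\chi=E_h/m_h$ and $D_{hh}=1$. The sum runs over a finite list of states.
For a broad state it includes an integral over the mass distribution. The flow
appears only in $F(\nu)$. Hence {\it the ratio
${\cal M}_h(\nu)/{\cal M}_{h'}(\nu)$ for any two final species is independent
of the flow.} This extends the familiar property of yield ratios to a
continuous family of spectral moments, for Boltzmann and Tsallis distributions
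as well as for (\ref{P1}).

For the power law, one integration by parts reduces $n_\nu$ to the beta
integral $\int_0^\infty d\chi\,\cosh k\chi\,(\cosh\chi)^{2-P}$. For
$-1<\nu<\sigma$ we obtain
$$
n_\nu(m)=n(m)\,S_\sigma(\nu)~,\qquad
S_\sigma(\nu)=\frac{\Gamma(\sigma-\nu)\,\Gamma(\sigma+1+\nu)}
{\Gamma(\sigma)\,\Gamma(\sigma+1)}~.
$$
The scaling law for final hadrons, with arbitrary flow and all decays, is then
\begin{equation}
\rho_h(\nu)\equiv\frac{(P-3)\,{\cal M}_h(\nu)}{g_h\,m_h^3\,R_h(\nu)}
=C(\nu)\,m_h^{-P}~,\qquad
R_h(\nu)=\sum_r\frac{g_r}{g_h}\Big(\frac{m_h}{m_r}\Big)^{P-3}D_{rh}(\nu)~.
\tag{D.4}\label{D4}
\end{equation}
The coefficient $C(\nu)=C\,S_\sigma(\nu)F(\nu)$ is common to all species, and
$R_h$ depends only on $P$ and on particle properties. For the flow (\ref{S6})
the primary spectra have the shape of a static source with exponent $P'$, so
$F=S_{\sigma'}/S_\sigma$. Setting $\nu=1$ gives
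\begin{equation}
\langle u_T^2\rangle=\frac{2\,(P-P')}{(P'-5)(P-1)}~,\qquad P'>5~.
\tag{D.5}\label{D5}
\end{equation}

The same factor $R_h$ governs the tails. Suppose the number of primaries above
$m_T$ falls asymptotically as $m_T^{-2\sigma'}$. This is so for (\ref{S5}),
and also, with $P'=P$, whenever $Z(1)$ is finite. For a fast parent, the ratio
of the daughter's $m_T/m$ to the parent's tends to
$\cosh\chi+\cos\theta\sinh\chi$, and it never exceeds $e^\chi$. The mean of
the $2\sigma'$-th power of this limit is $\kappa_{\sigma'}(\chi)$. By dominated
convergence, decays multiply the integrated tail of $h$ by $R_h(\sigma')$. A
two--body channel giving $B$ hadrons $h$ per decay, with rest frame energy and
momentum $E_h$ and $p_h$, contributes to $R_h(\sigma')$ the term
\begin{equation}
B~\frac{g_r}{g_h}\Big(\frac{m_h}{m_r}\Big)^{P-P'}\,
\frac{z_+^{P'-2}-z_-^{P'-2}}{(P'-2)(z_+-z_-)}~,\qquad
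z_\pm=\frac{E_h\pm p_h}{m_r}~. \tag{D.6}\label{D6}
\end{equation}
In this limit we recover the known relation between power--law spectra of
parents and daughters \cite{St:55}.

Equation (\ref{D4}) also holds for emission from a general freeze--out surface,
$E\,dN/d^3p=g\int p\cdot d\Sigma\,f(p\cdot u)$ \cite{CF}, provided the
integrals converge absolutely. Write $d\Sigma=u\,dV+dW$ with $u\cdot dW=0$,
and let $G(E)=\int_E^\infty f(E')\,dE'$. The first part is (\ref{F1}). In the
second part
$$
(p\cdot dW)\,f(p\cdot u)=-\,dW\cdot\partial_u\,G(p\cdot u)~,
$$
where the derivative is tangent to the surface $u^2=1$. This is the derivative
of a fireball term with $f$ replaced by $G/E$. Let $\tilde n_\nu$ denote
$n_\nu$ with this replacement. Then
\begin{equation}
{\cal M}_h(\nu)=\sum_r g_r\,\big[F(\nu)\,n_\nu(m_r)
+\tilde F(\nu)\,\tilde n_\nu(m_r)\big]\,D_{rh}(\nu)~,
\tag{D.7}\label{D7}
\end{equation}
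with $\tilde F=-V^{-1}\int dW\cdot\partial_u\,{\cal P}_\nu(1+2u_T^2)$. For
given $f$, eliminating $F$ and $\tilde F$ leaves a linear relation among any
three species which involves neither the flow nor the surface. For the power
law $G/E=f/(P-1)$, so the only change in (\ref{D4}) is
$F\to F+\tilde F/(P-1)$. Our inequalities and uniqueness statements, in
contrast, refer to the fireball model (\ref{F1}).

\vspace{0.3cm}

So far (\ref{P1}) has been an assumption, and another distribution combined
with a suitable flow might be expected to give the same spectra. This cannot
happen. {\it Let three species have masses $m_1<m_2<m_3$, with
$\ln(m_2/m_1)/\ln(m_3/m_1)$ irrational. If their primary spectra (\ref{F1})
have the same shape in $p_T/m$, then $f(E)\propto E^{-P}$ for almost all
$E>m_1$.} Nothing is assumed about the flow or the relative yields.

Equal shapes mean equal values of ${\cal M}(\nu)/{\cal M}(0)$. For $-1<\nu<0$
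the factor $F(\nu)$ is positive and cancels, so $n_\nu(m_i)/n(m_i)$ does not
depend on $i$. Now $k\,n_\nu(m)$ is proportional to the two--sided Laplace
transform, on $|k|<1$, of the odd function
$\sinh\chi\cosh\chi\,f(m\cosh\chi)$. By uniqueness of this transform,
$f(m_iE/m_1)=c_i\,f(E)$ for almost all $E>m_1$, with constants $c_i>0$. The
integral $G$ obeys relations of the same form, and so it is positive as well
as continuous for $E>m_1$. The function $\ell(t)=\ln G(m_1e^t)$ then satisfies
$$
\ell(t+t_i)=\ell(t)+d_i~,\qquad t>0~,\qquad t_i=\ln(m_i/m_1)~,\qquad i=2,3~,
$$
with constants $d_i$. Both functions $\ell(t)-d_it/t_i$ are periodic and
bounded, so $d_2/t_2=d_3/t_3$. Call this value $1-P$. Then $\ell(t)+(P-1)t$ is
continuous and has two incommensurate periods, hence it is constant. Therefore
$G\propto E^{1-P}$ and $f\propto E^{-P}$. Finite yields require $P>3$.

Spectra proportional to a common power $m_T^{-P'}$ have the same shape in
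$p_T/m$. It follows that {\it (\ref{S5}) is the most general solution of the
model (\ref{F1}) in which three such species have a common power--law
spectrum.} If their normalisation constants are also equal, as in (\ref{P2}),
then $P'=P$ and there is no transverse flow.

The predictions of Ref.~\cite{GG} are thus replaced by the following ones,
which hold for any motion of the fireballs:
\begin{itemize}
\item
primary spectra have a common shape in $p_T/m$, and at fixed $p_T/m$ the
function $\rho(m_T)$ falls as $m^{-P}$, with the exponent of the yields;
\item
the local exponent $-d\ln\rho/d\ln m_T$ of a primary spectrum never exceeds
$P$, and at equal $m_T$ a lighter meson never lies below a heavier one;
\item
if the primary spectra fall as $m_T^{-P'}$, their normalisation is
proportional to $m^{P'-P}$;
\item
after all decays, the moments $\rho_h(\nu)$ fall as $m_h^{-P}$ for every
$\nu$ at which they exist.
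\end{itemize}

We compare these statements with published fits; no new fit is made. The
quarkonium ratio quoted above equals $(m_\Upsilon/m_{J/\psi})^{2-P}$ by the
first statement, which gives $P=8.78\pm0.10$. The spectra give
$P'=7.84\pm0.09$. The two exponents differ, and the difference has the only
sign which the model allows. Since (\ref{S5}) has one more parameter than
(\ref{P2}), the size of the difference is not a test but a measure of the
flow. If the power law extends to $p_T=0$, Eq.~(\ref{D5}) gives the moderate
value $\langle u_T^2\rangle^{1/2}\approx0.3$ (see Table~1).

At $\sqrt{s}\approx30$~GeV the fits of Ref.~\cite{GG} give $P-P'=0.3\pm0.3$,
so the original scaling is adequate there. In GeV units, the constant fitted
to the $\pi^0$ spectrum exceeds that fitted to the yields by a factor
$1.7\pm0.5$. Each of the two effects considered here is of this size.
Equation (\ref{S5}) gives 1.7, uncertain by a factor of about 2 because of the
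error on $P-P'$. Without flow, for $P=P'=9.8$, the decays
$\rho^\pm\to\pi^\pm\pi^0$ alone give $R_{\pi^0}\approx1.6$ (Eq.~(\ref{D6})
with $g_r=6$, $z_+=0.967$ and $z_-=0.031$).

The pion excess at collider energies, a possible violation of the original
scaling, is required once there is flow. With $P-P'=0.94$, Eq.~(\ref{S5})
places primary pions above the $J/\psi$ by a factor
$(m_{J/\psi}/m_\pi)^{0.94}\approx20$. The fits of Ref.~\cite{GG} differ by a
factor of 15 at $m_T=10$~GeV. The pions were measured at the lower energy,
however, so the true excess is larger and we claim agreement only in sign.

The comparison has other limits. Midrapidity data can be used only as far as
boost invariance holds. Energy conservation is ignored, so the model must fail
as $m_T$ approaches $\sqrt{s}/2$. Within each quarkonium family the yields
fall faster with mass than between the families \cite{Fa:18}, and the excited
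$\Upsilon$ states show a deficit at low $p_T$ \cite{Ai:22}. A distribution
(\ref{P1}) common to all species does not describe these features.

\vspace{0.5cm}

What do the two exponents tell us about the origin of the power law? Within
the statistical approach two kinds of mechanism have been proposed.
Fluctuations of temperature \cite{Wi:00} or volume \cite{Be:08} give a
power--law tail to the local distribution. Bia{\l}as \cite{Bi:15} instead
combined Boltzmann clusters with a power--law distribution of their transverse
Lorentz factors, and found numerically that the spectra are close to the
Tsallis form. The flow (\ref{S6}) has a tail of the kind he proposed, and
(\ref{S5}) is an exact solution containing both mechanisms. The yields measure
the local exponent $P$, while $P'<P$ measures the tail of the flow. By the
uniqueness result, moving Boltzmann clusters alone can imitate a common power
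law only approximately. Scaling in $p_T/m$ was found in the data, and related
to dimensional analysis, in Refs.~\cite{Fa:17a,Fa:18}, whose empirical
parametrisation already contains two exponents. What is added here is the
derivation of this form in the statistical model, its uniqueness, the bound
$P'\le P$ and the extension to decay products. The values of the exponents
remain unexplained.

In summary, the statistical power--law model can be solved without neglecting
transverse flow or resonance decays. The primary spectra are given by
(\ref{S1}), and conditions (\ref{S2}) and (\ref{S4}) say exactly which spectra
are possible. Final hadrons obey the scaling law (\ref{D4}) for any flow and
any freeze--out surface. A common power--law spectrum $m_T^{-P'}$ forces the
local distribution to be $(E^*)^{-P}$ with $P\ge P'$, fixes the transverse
flow once $P$ is known from the yields, and has normalisation proportional to
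$m^{P'-P}$. The single function $C\cdot m_{(T)}^{-P}$ is the member of this
family without flow.

\vspace{1cm}
\noindent
{\bf Table 1}
Exponents of the mass dependence ($P$) and of the $m_T$ spectra ($P'$) taken
from published fits, and the flow which follows from Eq.~(\ref{D5}). The
published errors are treated as uncorrelated.

\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
data set & $P$ & $P'$ & $P-P'$ & $\langle u_T^2\rangle$ \\
\hline\hline
mesons, $\cong30$ GeV \cite{GG} &
$10.1\pm0.3$ & $9.8\pm0.1$ & $0.3\pm0.3$ & $0.014\pm0.014$ \\
quarkonia, LHC \cite{Fa:17b,Fa:18} &
$8.78\pm0.10$ & $7.84\pm0.09$ & $0.94\pm0.14$ & $0.085\pm0.014$ \\
\hline
\end{tabular}
\end{center}

\end{document}
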